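\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cI{\mathcal I}\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\cM{\mathcal M}\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cT{\mathcal T}
\def\bC{\mathbf C}
\def\step#1{\medskip\noindent{\bf Step #1}}

\title{The homotopy type of isoperiodic leaves\\ of real-normalized differentials with a single order $2$ pole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider real-normalized differentials with one double pole on curves of genus $g\ge2$, whose group of periods has rank $2g$. We prove that the universal cover of every isoperiodic leaf of such differentials is homotopy equivalent to a nonempty wedge of spheres of dimension $2g-2$. The fundamental group of the leaf is the Torelli group of a surface with one boundary component.
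\end{abstract}

\section{Introduction}

\begin{definition}
A meromorphic differential on a compact Riemann surface is \emph{real-normalized} if its integral over every closed curve is real.
\end{definition}

Such a differential is determined by its principal parts. The space $\cR_g$ of real-normalized differentials of genus $g$ with a single pole, of order $2$, is therefore the moduli space of curves with a nonzero tangent vector. Fixing the periods foliates $\cR_g$ by complex manifolds of dimension $2g-1$. Grushevsky and Krichever \cite{GK} used foliations of this kind to study complete subvarieties of moduli spaces.

Almost every differential in $\cR_g$ is \emph{totally incommensurable}: its group of periods $L\subset\R$ has rank $2g$. Krichever, Lando and Skripchenko \cite{KLS} proved that the locus $A_L$ of differentials with such a group of periods has at least as many leaves as $\mathrm{GL}(2g,\Z)/\mathrm{Sp}(2g,\Z)$ has elements.

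Our aim is to find the fundamental group of these leaves and the homotopy type of their universal covers, for every $g\ge2$ and every $L$ of rank $2g$. The answer is Theorem~\ref{main}. It shows that a leaf has the homotopy groups of the classifying space of the Torelli group in degrees up to $2g-3$, and that this range is optimal in every genus. We do not treat groups of periods of smaller rank.

Sec.~\ref{hist} recalls earlier work. Sec.~\ref{model} describes differentials by systems of arcs. In Sec.~\ref{leaves} we state the theorem and deduce it from a proposition about differentials whose vertical strips all separate. That proposition is proved in Sec.~\ref{exact}.

\section{Isoperiodic leaves: historical notes}\label{hist}

Isoperiodic leaves of holomorphic differentials were studied by McMullen \cite{Mc}. Calsamiglia, Deroin and Francaviglia \cite{CDF} classified their closures by proving that, with few exceptions, the fibers of the period map on the Torelli cover are connected. Connectedness theorems of this type were then obtained for strata \cite{Wi} and for differentials with simple poles \cite{CD,ACD}.

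For one double pole, Nenasheva \cite{Ne} showed that the bound of \cite{KLS} is attained, even within the stratum of differentials with simple zeroes. Faraco, Tahar and Zhang \cite{FTZ} described all leaves in genus one. In higher genus these results determine the set of leaves. We work with the fiber of the period map over Teichm\"uller space, which is an infinite cover of a leaf, and determine its homotopy type.

Several tools below have classical models. The complex $Y$ is an analogue of the complex of cycles of Bestvina, Bux and Margalit \cite{BBM}, with arcs as in Harer's work \cite{Ha} in place of curves. The moves on systems of arcs are those of Rauzy \cite{Ra}. The count in Lemma~\ref{walls} is modelled on the Fox--Neuwirth decomposition \cite{FN}.

\section{A combinatorial model: strips and arcs}\label{model}

A \emph{surface} $\Sigma$ will be compact, connected and oriented, with nonempty boundary. Each boundary circle carries $4n$ marked points, where $n\ge1$ may depend on the circle. These points are called \emph{ends} and are labelled cyclically right, top, left, bottom.

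A \emph{differential on $\Sigma$} is a meromorphic differential $\psi$ together with an isotopy class of identifications of $\Sigma$ with the real blow-up of the curve at the poles. A circle with $4n$ ends corresponds to a pole of order $n+1$, and the ends are the directions in which $\int\psi$ tends to $+\infty,+i\infty,-\infty,-i\infty$. Write $m(\Sigma)$ for the number of zeroes. For $p\in H^1(\Sigma;\R)$ put
$$X(\Sigma,p)=\{\psi:[\operatorname{Re}\psi]=p\}.$$

If $m(\Sigma)>0$, then \emph{$X(\Sigma,p)$ is a contractible manifold of dimension $2m(\Sigma)-2+b_1(\Sigma)$}. Indeed, $\psi$ is determined by $p$, a point of Teichm\"uller space and the principal parts. The marking lifts each leading coefficient to the universal cover of $\mathbb C^*$, and the other coefficients range over an affine space. For a disc or an annulus one also divides by a contractible group acting freely.

The vertical leaves joining poles to poles fill half-planes and finitely many \emph{vertical strips}. The strips define an \emph{arc system}: disjoint, pairwise non-isotopic arcs from bottom ends to top ends, none isotopic to a boundary segment between adjacent such ends. Horizontal strips and arcs, which go from left ends to right ends, are defined similarly. Unless specified, strips and arcs are vertical.

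For an arc system $\sigma$, let $U_\sigma$ be the open set where all its arcs are strips. Cutting along a leaf in each strip and attaching half-planes gives a differential on each \emph{piece}, that is, on each component of $\Sigma\setminus\sigma$. Conversely, $\psi$ is recovered from the pieces and the width $w_a>0$ and shear of each strip $a$. The periods depend affinely on these parameters through the classes $a^*$ dual to the arcs, and the $a^*$ span the classes vanishing on all pieces. Hence:
\begin{itemize}
\item[(C1)] if $\sigma$ is horizontal, $U_\sigma\subset X(\Sigma,p)$ fibers over the product $\prod X(R,p)$ over the pieces $R$, with nonempty convex fibers, so it is contractible;
\item[(C2)] if $\sigma$ is vertical and each of its arcs separates $\Sigma$, then $U_\sigma\cong\prod X(R,p)\times(\R_+\times\R)^\sigma$.
\end{itemize}

For a closed subset $Z$ of an oriented manifold $X$ we write
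$$H_j(X|Z)=H_j(X,X\setminus Z;\Z)=H_c^{\dim X-j}(Z).$$
We call $Z\subset X=X(\Sigma,p)$ \emph{deep} if $H_j(X|Z)=0$ for $j<m(\Sigma)-1$.

We use the following standard facts about the top nonvanishing degree of $H_c^*$. It is bounded by its maximum over a finite stratification, and by its value on a regular covering. For a continuous map, it is bounded by the dimension of the base plus its maximum over the fibers. Finally, $H_c^*$ vanishes on any product with $[0,\infty)$.

Now let $\partial\Sigma$ be connected and let $p\colon H_1(\Sigma;\Z)\to\R$ be injective. Closing an arc $a$ along the boundary gives a homology class, and $a$ separates if and only if $p(a)=0$. Let $M$ be the \emph{recurrent part} of $\psi$, the complement of the closed vertical strips and half-planes. The restriction of $\operatorname{Re}\psi$ to $M$ is a closed current $\nu$ with compact support, and
\begin{equation}\label{dec}
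p=\sum_a w_a\,a^*+[\nu].
\end{equation}
Let $N(\Sigma)\subset X(\Sigma,p)$ be the closed set where all vertical strips separate. Let $S$ be the surface of genus $g\ge2$ with one boundary circle and $n=1$, so that $m(S)=2g$.

\begin{proposition}\label{tail}
If $\Sigma$ has positive genus, then $N(\Sigma)$ is deep. The complement of $N(S)$ is simply connected.
\end{proposition}

\section{Leaves of the absolute period foliation}\label{leaves}

Let $\cI_g^1$ be the group of mapping classes of $S$, fixed on the boundary, that act trivially on homology.

\begin{theorem}\label{main}
Let $g\ge2$ and let $L\subset\R$ be a subgroup isomorphic to $\Z^{2g}$. The leaves in $A_L$ correspond bijectively to $\mathrm{GL}(2g,\Z)/\mathrm{Sp}(2g,\Z)$. Each leaf has fundamental group $\cI_g^1$, and its universal cover is homotopy equivalent to a nonempty wedge of spheres of dimension $2g-2$.
\end{theorem}

Thus a leaf has the homology of $\cI_g^1$ in degrees at most $2g-3$, and it is never aspherical. The count of leaves also follows from \cite{KLS,Ne}.

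\medskip\noindent{\bf Proof of Theorem~\ref{main}.}
Fix an isomorphism $p\colon H_1(S;\Z)\to L$. Put $X=X(S,p)$, and let $F\subset X$ consist of the real-normalized differentials. The group $\cI_g^1$ acts freely and properly on $F$. The locus $A_L$ is the union of the quotients $F/\cI_g^1$ over the $\mathrm{Sp}(2g,\Z)$-orbits of such $p$. So we must show that $F$ has the homotopy type of a nonempty wedge of $(2g-2)$-spheres.

\step{1. A filtration of $X$.}
Put $H=H_1(S;\Q)$ and identify $a$ with $a^*$. Injectivity of $p$ means that $p$ lies in no proper rational subspace of $H\otimes\R$. Let $A=A(\psi)\subset H$ be spanned by the strips of $\psi$. By \eqref{dec}, $p$ lies in the real span of $A+A^\perp$. Hence $H=A\oplus A^\perp$, and $\sum w_aa$ is the component $p_A$ of $p$. The sets $X_b=\{\dim A(\psi)\ge2b\}$ are open, and $X_b\setminus X_{b+1}$ is the topological disjoint union of the sets $X_A=\{A(\psi)=A\}$ with $\dim A=2b$.

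Let $Y_A$ be the polyhedral complex of positively weighted arc systems with classes in $A$ and total class $p_A$. Let $P_A$ be its poset of cells. Every $\sigma\in P_A$ spans $A$. The boundary curves of a piece of $\sigma$ lie in $A\cap A^\perp=0$, and the complement of the interior of the piece is connected. So each piece has connected boundary. Pieces of positive genus will be called \emph{tails}; the others are discs.

Write $Y=Y_H$; it has dimension $2g-1$. A real-normalized differential has no recurrent part, because $\operatorname{Im}\int\psi$ increases along vertical leaves. Thus $F\subset X_g$. For $\sigma\in P_H$, both $U_\sigma$ and $U_\sigma\cap F$ fiber with convex fibers over the set of those differentials on the discs for which the widths of $\sigma$ can be chosen positive. That set contracts by scaling. The nerve theorem gives
$$F\simeq X_g\simeq Y.$$

\step{2. Homology below degree $2g-2$.}
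Since $X$ is contractible, it suffices to show that $H_j(X_b|X_A)=0$ for $j<2g-1$ and $b<g$. For $b=0$ this is Proposition~\ref{tail}. Let $b\ge1$.

The sets $U_\sigma$, $\sigma\in P_A$, cover $X_A$, and those containing a given point form a poset with a largest element. So $H_*(X_b|X_A)$ is computed by the chains $\sigma_0\subset\dots\subset\sigma_r$ in $P_A$, with coefficients in the complex $C_*(U_{\sigma_r},U_{\sigma_r}\setminus X_A)$.

An arc in a piece $R$ has class in $A$ exactly when it separates $R$. Hence $U_\sigma\cap X_A$ fibers, with open convex fibers, over an open subset of $\prod N(R)$. On each stratum with a fixed set of strips, this subset is given by a nonempty convex condition on their widths. It therefore has the same $H_c^*$ as $\prod N(R)$. For a disc, $N(R)=X(R,p)$. Thus the coefficient complex depends only on the collection $\cT=\{R_1,\dots,R_k\}$ of tails. By Proposition~\ref{tail} it has no homology below degree $\sum(m(R_i)-1)$.

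This sum increases whenever deleting arcs changes the tails. Filter by it. Call the arcs bounding the tails \emph{walls}. Let $P_\cT\subset P_A$ consist of the systems that avoid the interiors of the tails, and $\partial P_\cT$ of those among them that omit a wall. The subquotient belonging to $\cT$ is the chain complex of $(P_\cT,\partial P_\cT)$ tensored with the coefficient complex.

Let $W_1,\dots,W_c$ be the other pieces cut out by the walls, and put $m'=\sum m(W_i)$. Since $\sum(m(R_i)-1)+(m'+k-1)=2g-1$, the next lemma completes this step.

\begin{lemma}\label{walls}
$H_j(P_\cT,\partial P_\cT)=0$ for $j<m'+k-1$.
\end{lemma}

\begin{proof}
A point of the space $D$ will consist of a real-normalized differential with periods $p$ on each $W_i$ and of widths $w\ge0$ of the walls, such that all strips and walls together have class $p_A$. This is a closed subset of the product of $\R^{k+c-1}$ and a complex manifold of dimension $m'-c$.

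For $\sigma\in P_\cT$, consider the open subset of $D$ where the arcs of $\sigma$ have positive width. As above, it has the $H_c^*$ of a Euclidean space times one factor $[0,\infty)$ for each wall not in $\sigma$. Hence $H_j(P_\cT,\partial P_\cT)=H_c^{2m'-c+k-1-j}(D)$. We must show that $H^*_c(D)$ vanishes above degree $m'-c$.

Call a horizontal separatrix, and its zero, \emph{visible} if it runs to a wall. Stratify $D$ by the orders of the zeroes, the number of visible separatrices, and the coincidences among heights of visible zeroes in each piece. Pass to the universal cover of a component of a stratum. Suppose that there are $\mu$ distinct zeroes, of which $\mu'$ are visible. Local coordinates are the positions $(x_z,y_z)$ of the zeroes and horizontal positions $x_i$ of the tails. The $x$'s are taken up to a common constant, and the $y$'s up to a constant on each piece. The conditions $w\ge0$ are inequalities $\pm(x_z-x_i)\ge\mathrm{const}$ for the visible separatrices, and $x_i-x_j\ge\mathrm{const}$ for walls between tails.

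\emph{Horizontal motions.} We may translate a tail horizontally. We may also translate all zeroes of a piece that lie at the height of a visible zero. These motions are defined for all times and preserve the horizontal foliations. Map the stratum to the heights of the visible zeroes and to the $x$-coordinates of visible zeroes and tails modulo these motions. The base has dimension $\mu'-c$.

In a fiber, the admissible motions form a closed convex polyhedron. It contains no line. Indeed, every tail has a corner at the top end of $S$. Two consecutive such corners are separated either by a wall, or by an upper half-plane of some $W_i$. In the second case both tails see a zero on the boundary of that half-plane, and these zeroes have the same height. So a line in the polyhedron would move all tails, and hence everything, by the same amount.

After the heights of all zeroes are fixed, the fiber is a product with this polyhedron. An unbounded polyhedron without lines has $H_c^*=0$, and so does a compact polyhedron with one point removed. We may therefore fix the tails and the visible zeroes altogether. It remains to bound the top degree of what is left by $\mu-\mu'$.

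\emph{Vertical motions.} Let $\Omega$ be the union of the horizontal leaves that run to walls. It is a finite union of horizontal bands whose edges lie at heights of visible zeroes. A motion of the invisible zeroes stays in the stratum exactly as long as none of them enters $\Omega$.

Stratify by the number of vertical saddle connections; their lengths are bounded by differences of heights. Let $\kappa$ be the number of components without visible zeroes in the graph formed by the zeroes and these saddle connections. Map each stratum to the $x$-coordinates, which have $\kappa$ parameters, and to the lengths of the saddle connections, which have $\mu-\mu'-\kappa$ parameters.

In a fiber the $\kappa$ components move vertically and independently until they touch $\Omega$. They do touch it, since all upper and lower half-planes lie in $\Omega$. So the components of the fiber are compact boxes. The resulting bound is $(\mu'-c)+(\mu-\mu')\le m'-c$.
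\end{proof}

\step{3. The fundamental group.}
By Proposition~\ref{tail}, $X_1$ is simply connected. Let $1\le b<g$. We show that any covering $\cL$ of $X_{b+1}$ extends over each $X_A\subset X_b$.

A cycle of vertical saddle connections has $p=0$, so it is null-homologous. Hence it cannot be oriented upward throughout, and two such cycles cannot cross just once. A component of $\partial M$ with $j$ zeroes imposes $j-1$ real equations. It follows that, outside codimension $3$ in $X$, a point of $X_A$ has simple zeroes and $\partial M$ is one of the following: a \emph{slit}, that is, two saddle connections from one zero to another; a slit with a third zero on it; two disjoint slits.

Near such points, and near the degenerations (i) and (ii) below, $X_A$ is exactly the set where the slits stay vertical. Otherwise a leaf from the pole enters $M$, and it stays there for a long time because there is no upward cycle. But nearby strips with class in $A$ have only finitely many classes, and so have bounded imaginary periods.

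Let $\Gamma$ be the hypersurface where $\partial M$ is one slit. Cutting and regluing along the slit gives a \emph{base}, which is a differential of genus $b$ without recurrent part, and a holomorphic differential. Each carries a vertical segment, and the two segments have equal length. Paths of such data lift to $\Gamma$. The length can be changed at will by stretching the holomorphic differential vertically.

Let $\cL^\pm$ be the restrictions of $\cL$ to the two sides of $\Gamma$. When a third zero touches the slit we are at an \emph{edge} of $\Gamma$, and going around the edge gives an isomorphism $\cL^+\to\cL^-$. Two edges give the same isomorphism where they meet in either of the following ways:
\begin{itemize}
\item[(i)] two zeroes, not both from $M$, touch the slit at once;
\item[(ii)] the slit lies on a separatrix of a base zero and its endpoint runs into that zero, the edges being those where this zero touches it from the left and from the right.
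\end{itemize}
In both cases a transversal slice of $X_A$ is a cone over an arc in $\R^3$, with simply connected complement.

If the slit lies in a strip or half-plane of the base, move it until it touches a zero on the boundary. This defines an isomorphism $\cL^+\to\cL^-$. By (i), it does not change when a deformation of the base replaces that zero by another on the same side.

The two sides of a strip $a$ also give the same isomorphism. To see this, apply Lemma~\ref{walls} to a single tail placed between two parallel copies of $a$. It gives $H_1(P_\cT,\partial P_\cT)=0$, since $m'=2b\ge2$. If the width of $a$ could not be deformed to zero, the path moving the tail across $a$ would be a nonzero class in this group. So we can shrink $a$ until zeroes from both sides lie on one vertical line, and apply (i).

By (ii), the isomorphisms agree when the slit crosses a separatrix. Thus $\cL$ extends across $\Gamma$, with trivial monodromy around the edges given by base zeroes. By (i) the same holds for the edges given by zeroes from $M$. Finally, in the stratum with two slits we can move one of them until it touches a base zero. There $X_A$ is a half-space in a submanifold of codimension $2$, so the meridian of this stratum is contractible in $X_{b+1}$.

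Hence $\cL$ extends outside codimension $3$, and so everywhere. By induction $X_g$ is simply connected.

\step{4. The top homology.}
The complex $Y$ retracts onto its bounded cells, and we use only those. Let $\cP$ be the set of $(2g-2)$-cells whose piece at the right end of $S$ is a hexagon.

For $\tau\in\cP$, let $s,s'$ be the sides of the hexagon adjacent to the boundary segment, and $d$ their concatenation. The cells $\tau\cup d$ are all the top cells. The facets of $\tau\cup d$ that lie in $\cP$ are $\tau$ and its \emph{children}, obtained by deleting $s$ or $s'$ when this gives a facet.

\emph{Two cells of $\cP$ are joined by at most one path of children.} Collapse the right boundary segment to a point. A path from $\tau$ to $\tau'$ expresses the arcs of $\tau'$ as positive words in those of $\tau$. Such words are unique. Otherwise, in the universal cover, some union of pieces would be a polygon whose boundary changes direction at most twice. But each piece involved has at least four changes, and gluing along a side loses at most two. Now, in these words $s$ occurs more often than $s'$ if the first move deletes $s'$, less often if it deletes $s$, and equally often if the path is trivial. So the words determine the path.

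The $\cP$-component $\partial'\colon\Z\cP\to\Z\cP$ of the boundary map sends $\tau$ to $\tau$ plus or minus its children. There are no closed paths, so $\partial'$ is injective and $H_{2g-1}(Y)=0$.

For $x\in\Z\cP$, summing over paths gives a possibly infinite chain $\mu_x$ with $\partial'\mu_x=x$. It is finite exactly when $x\in\operatorname{im}\partial'$. Along an infinite path, the coefficients of $\mu_x$, corrected by the signs of the path, are eventually constant. If $\mu_x$ is infinite, K\"onig's lemma gives an infinite path inside its support. So these limits embed $\operatorname{coker}\partial'$ in a product of copies of $\Z$. Countable subgroups of such a product are free \cite{Sp}. The cokernel of the full boundary map is an extension of $\operatorname{coker}\partial'$ by a free group. Hence it is free, and so is its subgroup $H_{2g-2}(Y)$.

By Steps 2 and 3, $Y$ is homotopy equivalent to a wedge of $(2g-2)$-spheres. The Torelli group of the closed surface has cohomological dimension $3g-5$ \cite{BBM}. The group $\cI_g^1$ is its extension by the fundamental group of the unit tangent bundle, so it has cohomological dimension $3g-2>\dim Y$. Since it acts freely on $Y$, the wedge is nonempty. \qed

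\section{Differentials with exact real part}\label{exact}

In this section $\Sigma$ has connected boundary and genus $h$, the class $p$ is injective, and $m=m(\Sigma)$. We now write $X=X(\Sigma,0)$. For $\psi\in X$ the function $u=\operatorname{Re}\int\psi$ is single-valued, and we call its values \emph{levels}. An \emph{ascending path} goes from a left end to a right end with $du>0$. Define the closed set
$$Z=Z(\Sigma)=\{\psi\in X:\ p(\gamma)\ge0\text{ for every ascending path }\gamma\}.$$
For a disc, $Z=X$.

\begin{theorem}\label{Z}
If $h\ge1$, then $Z(\Sigma)$ is deep. The complement of $Z(S)$ is simply connected.
\end{theorem}

\noindent{\bf Proof of Proposition~\ref{tail}.}
Let $\cB$ be the complex of systems of horizontal arcs with $p(a)<0$. Let $V_0\subset X(\Sigma,0)$ and $V_p\subset X(\Sigma,p)$ consist of the differentials having such a horizontal strip. By (C1), $V_0\simeq\cB\simeq V_p$.

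The equivalence $V_0\to\cB$ factors, up to homotopy, through $X\setminus Z$. Indeed, a negative ascending path is dual to a closed form $\beta$ supported in a thin band, with $du\wedge\beta>0$ wherever $\beta\ne0$. Patch such forms by a partition of unity on $X\setminus Z$. Almost every leaf of the resulting form is an ascending path, and the average of $p$ over the leaves is negative. Regular leaves persist under perturbation. So the sets where there is a regular leaf isotopic to a given negative arc form an open cover whose nerve lies in $\cB$. Over $V_0$ we could have taken $\beta$ supported in the negative strips, and the choices form a convex set. Hence $V_p$ is a homotopy retract of $X\setminus Z$.

For $\psi\in N(\Sigma)$, formula \eqref{dec} gives $p=[\nu]$, which is nonnegative on horizontal leaves. So $V_p$ misses $N(\Sigma)$. For $\psi\notin N(\Sigma)$, it gives $\sum w_ap(a)=0$ by antisymmetry, so some vertical strip has $p(a)<0$. This strip persists in nearly vertical directions. Therefore, for large $t$, the shear $(x,y)\mapsto(x,y-tx)$ carries any compact subset of the complement of $N(\Sigma)$ into $V_p$. The shear preserves $p$ and $N(\Sigma)$. So the homology and the fundamental group of this complement are quotients of those of $V_p$, and Theorem~\ref{Z} applies. \qed

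\medskip
We prepare the proof of Theorem~\ref{Z} with four lemmas.

\begin{lemma}\label{pot}
A differential lies in $Z$ if and only if $p$ is dual to a nonnegative cycle of upward vertical saddle connections. In this case there are no closed regular vertical leaves, and all vertical strips separate. Under {\rm(C2)}, $Z$ corresponds to the product of the sets $Z(R)$.
\end{lemma}

\begin{proof}
Such a cycle clearly forces $\psi\in Z$. Conversely, in the universal abelian cover, use $p$ to assign a value to each boundary circle. Let $G(w)$ be the supremum of the values of the left ends from which an ascending path reaches $w$. If $\psi\in Z$, this is at most the value of any right end reached from $w$.

The \emph{potential} $G$ is $p$-equivariant, nondecreasing along ascending paths, and constant on each band of regular vertical leaves. Near a top or bottom end it equals the value of that end. So $p$ vanishes on strips and on closed leaves. The latter cannot exist, since they have nonzero imaginary period. The jumps of $G$ form the required cycle. The last assertion follows from this description.
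\end{proof}

Away from the pole, level curves have locally bounded length. So a compact subset of $X$ contains finitely many isotopy types of vertical foliations. In particular there is $\delta>0$ such that each of its points outside $Z$ has an ascending path with $p<-\delta$.

For a set $\cF$ of separating arcs, let $Z_\cF\subset Z$ be the set with no strip in $\cF$. For a simplicial complex $\cK$ of arc systems, let $\bC(\cK)$ be the \v Cech total complex of the complexes $C_*(U_\sigma,U_\sigma\setminus Z)$, $\emptyset\ne\sigma\in\cK$, shifted up by $|\sigma|-1$. We regard $\cF$ as the complex of all its arc systems. Excision gives an exact sequence
\begin{equation}\label{les}
H_j(\bC(\cF))\to H_j(X|Z)\to H_j(X|Z_\cF)\to H_{j-1}(\bC(\cF)).
\end{equation}

Suppose that every system in $\cF$ has some pieces declared \emph{central}. We require that, after deleting arcs, a piece is central exactly when it contains a central piece. The systems with given central pieces form a \emph{stratum}. The arcs bounding these pieces are its \emph{walls}, and the other pieces cut out by the walls are called \emph{outer}.

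\begin{lemma}\label{centre}
Suppose that, for each stratum, $Z(R)$ is deep for the central pieces $R$ and $Z_\cF(W)$ is deep for the outer pieces $W$. Let $\cK$ be a subcomplex that is a union of strata. Then $\bC(\cK)$ has no homology below degree $m-2$, and $H_{m-2}(\bC(\cK))$ is generated by the classes coming from the closures of its strata. If $Z$ is deep, so is $Z_\cF$. The same holds with $Z$ replaced throughout by any $Z_\cE$.
\end{lemma}

\begin{proof}
Filter by the sum of $m(R)-1$ over the central pieces. Consider a stratum with $w$ walls. By Lemma~\ref{pot} and \eqref{les}, its subquotient is the tensor product of the complexes computing $H_*(X(R,0)|Z(R))$ and $H_*(X(W,0)|Z_\cF(W))$, shifted by $w-1$. There are $w+1$ pieces, so it has no homology below degree $m-(w+1)+(w-1)=m-2$. The assertions follow from the exact sequences of the filtration and from \eqref{les}.
\end{proof}

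\begin{lemma}\label{disc}
Let $\Sigma$ be a disc. Then $Z_\cF$ is deep in each of the following cases.
\begin{itemize}
\item[\rm(a)] At least two left or right ends are marked, and $\cF$ consists of the arcs separating marked ends.
\item[\rm(b)] $\cF$ contains all arcs ending at a top end $v$, and every nonempty system of its other arcs leaves $v$ in a piece with at least two zeroes.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $m\ge2$. The complement of $Z_\cF$ is homotopy equivalent to the complex $\cF$. In case (b) this complex collapses to the simplex of arcs ending at $v$.

With two marked ends, $\cF$ is the order complex of the elements of ranks $2,4,\dots,2m-2$ in a product of two chains of total length $2m$. Such a product is shellable, and rank selection preserves shellability \cite{Bj}. So the reduced homology lies in degree $m-2$. With more marked ends, let $\cE$ consist of the arcs separating the first two. Apply Lemma~\ref{centre} to $Z_\cE$ and $\cF\setminus\cE$, the central piece being the one containing these two ends, and use induction on $m$.
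\end{proof}

Let $h\ge1$, and let $\cG=\cG(\Sigma)$ be the set of arcs that separate $\Sigma$ into two parts of positive genus. For $\psi\in Z_\cG$, the \emph{core} is the smallest connected graph of vertical saddle connections that carries $H_1(\Sigma)$. Its complement is an annulus whose inner boundary is a vertical zigzag, with $2\ell$ turning points, say.

Uniformize this annulus by the unit disc with the pole at the center. By reflection, on the unit circle
\begin{equation}\label{trig}
\psi=i\,P(\theta)\prod_{j=1}^{2\ell}\sin\frac{\theta-\theta_j}2\,d\theta,
\end{equation}
where $P\ge0$ is a trigonometric polynomial of degree $n-\ell$. The condition $\ell=n$ is open in $Z_\cG$. It implies that all zeroes lie on the core, and that each infinite vertical separatrix leaves the core at a corner of angle $2\pi$.

If $\psi\in Z$ has no vertical strips, each vertical saddle connection crosses one horizontal strip. Such differentials form cells $\R_+^\sigma$, indexed by the horizontal systems $\sigma$ that cut $\Sigma$ into discs and have $p\ge0$ on all arcs. These cells have codimension at least $m-1$, with equality when all pieces are quadrilaterals. Call a cell \emph{rigid} if it has codimension $m-1$ and $\ell=n$.

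Fix a right end $r$, and let $\alpha$ be the next top end. The \emph{tip} of a rigid cell is the quadrilateral containing $\alpha$. Its sides are a boundary segment, an arc $s$ ending at $r$, an arc $s'$, and a side $d$ opposite to the boundary segment. We have $p(d)=p(s)+p(s')$. The side $d$ may itself be a boundary segment.

\begin{lemma}\label{rigid}
\begin{itemize}
\item[\rm(a)] $Z_\cG$ is deep. So is its subset where no strip cuts off a disc containing a given left or right end.
\item[\rm(b)] For every $\delta>0$, the group $H_{m-1}(X|Z_\cG)$ is generated by small discs transversal to rigid cells with $p(d)<\delta$.
\item[\rm(c)] Move the zeroes of a point of a rigid cell horizontally, to levels that are not all equal. If the result lies in $Z$, then it has a vertical strip, and all its vertical strips lie in $\cG$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\ell<n$, and consider the space of all marked annuli \eqref{trig}, with arbitrary residue. Adding constants to $P$ exhibits it as a product with $[0,\infty)$, so its $H^*_c$ vanishes. The types of the vertical foliation divide this space into convex cells, each mapping linearly onto the space $\R_+^{2\ell}$ of side lengths of the zigzag. So the direct images with compact supports under this map are constant, and each fiber has $H_c^*=0$.

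These fibers are the sets of points of $Z_\cG$ with a given metric core. Hence $Z_\cG$ has the same $H_c^*$ as its open part $\{\ell=n\}$, which has codimension at least $m-1$. The second assertion follows from Lemmas~\ref{centre} and~\ref{disc}(a), the central piece being the one of genus $h$.

(b) By the above, the rigid cells give generators. Suppose $p(d)>0$, and let the width of $d$ tend to zero. The zigzag does not turn at the corners between the edge crossing $d$ and the edges crossing $s$ and $s'$. So none of its sides collapses, and $\ell$ remains $n$.

The resulting hexagon has two other diagonals. This face expresses our generator through the generators for those of the two diagonals on which $p\ge0$. In each of them the new tip keeps one of $s,s'$. The sum of $p$ over the arcs other than $d$ drops by the value of the kept arc.

By K\"onig's lemma it suffices to exclude an infinite sequence of these moves with $p(d)\ge\delta$ throughout. In such a sequence the kept values tend to zero. If the kept side changes infinitely often, then both $p(s)$ and $p(s')$ tend to zero at the changes, which is impossible. Otherwise one arc, say $s$, is eventually always kept, so $p(s)=0$ and $s$ separates. Then $s$ and $s'$ start at different left ends, since $s'$ lies on the same side of $s$ as the tip and cannot end at $r$ on that side. Each move removes an arc from the left end of $s$ and adds one at that of $s'$. This cannot go on forever.

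(c) Zeroes at different levels force a strip. If some strip cut off a disc, we could shrink all other strips to zero and make this one thin. This would give points of $Z_\cG$ with a strip arbitrarily near the open set $\{\ell=n\}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Z}.}
We use induction on $h$, for all $n$ at once. For $h=1$ the set $\cG$ is empty, and Lemma~\ref{rigid}(a) applies. Let $h\ge2$.

\step{1. Reduction to one arc.}
Apply Lemma~\ref{centre} to $\cG$, with the pieces of positive genus as central pieces. The outer pieces are covered by Lemma~\ref{disc}(a). Since $Z_\cG$ is deep, \eqref{les} gives $H_j(X|Z)=0$ for $j<m-2$. It also shows that $\mathcal H=H_{m-2}(X|Z)$ is generated by the images of the complexes $\bC(\cG_R)$. Here $R$ is a piece of positive genus of a nonempty system in $\cG$, and $\cG_R$ consists of the arcs of $\cG$ that avoid the interior of $R$.

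We show that these images vanish by a second induction. We take the pieces $R$ in order of decreasing genus, and then in order of increasing least genus of a component of $\Sigma\setminus R$.

Fix $R$. Let $B_1,\dots,B_w$ be the rational first homology groups of the components of $\Sigma\setminus R$, with $B_1$ of least dimension. Let $T$ be $R$ with a collar removed. For an arc $b\in\cG$ disjoint from $T$, its \emph{far side} is the side not containing $T$, and $[b]$ denotes the homology of that side. Among such arcs put
\begin{align*}
\cF&=\{b:\ [b]\subsetneq B_1,\text{ or }[b]\subset B_j\text{ for some }j>1\},\\
\cA_i&=\{b:\ [b]=B_1,\text{ and the far side has at least $i$ zeroes}\}.
\end{align*}
Then $\cG_R\subset\cF\cup\cA_0$.

From now on the central piece is the one containing $T$. Let $\cK$ be the complex of systems in $\cG$, disjoint from $T$, whose central piece strictly precedes $R$. It contains $\cF$. By Lemmas~\ref{centre} and~\ref{rigid}(a) and the inductive hypotheses, $\bC(\cK)$ has zero image in $\mathcal H$, and $\bC(\cF)$ has no homology below degree $m-2$.

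Let $a\in\cA_i\setminus\cA_{i+1}$ and $\cE=\cF\cup\cA_{i+1}$. The arc $a$ cuts $\Sigma$ into its far side $\Sigma_1$ and a surface $\Sigma_2\supset T$, with $m_1$ and $m_2$ zeroes. Replacing $(\psi,p)$ by $(-\psi,-p)$ if necessary, assume that $\Sigma_1$ is on the left. Let $r_2$ be the right end of $\Sigma_2$ next to the bottom end of $a$. Let $\cM$ consist of the arcs whose far side contains $r_2$ and has homology $B'\oplus B''$, where $0\ne B'\subsetneq B_1$ and $0\ne B''\subset B_j$ for some $j>1$.

No arc of $\cM$ is disjoint from an arc of $\cA_0$, because far sides of disjoint arcs are nested or disjoint. Every system in $\cF\cup\cM$ lies in $\cK$. Indeed, at most one of its walls lies in $\cM$. So either the central piece has larger genus than $T$, or some wall has $[b]\subsetneq B_1$.

\medskip\noindent{\bf Claim.} \emph{$H_j(U_a|Z_\cE)=0$ for $j<m-2$, and $H_{m-2}(U_a|Z_\cE)$ maps to zero in $H_{m-2}(X|Z_{\cE\cup\cM})$.}
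\medskip

Granting this, we prove by descending induction on $i$ that $\bC(\cF\cup\cA_i)$ has no homology below degree $m-2$ and has zero image in $\mathcal H$. Distinct arcs of $\cA_i\setminus\cA_{i+1}$ cross. So the quotient of this complex by $\bC(\cE)$ has homology $\bigoplus_aH_*(U_a|Z_\cE)$, which gives the first assertion.

A class in $H_{m-2}(U_a|Z_\cE)$ lifts to $\bC(\cF\cup\cA_i)$. By the Claim and \eqref{les}, the image of the lift in $\mathcal H$ comes from $\bC(\cE\cup\cM)$. The complex $\cE\cup\cM$ is the union of $\cE$ and $\cF\cup\cM$ along $\cF$. Both have zero image in $\mathcal H$, and $H_{m-3}(\bC(\cF))=0$. The second assertion follows by Mayer--Vietoris. It remains to prove the Claim.

\step{2. A chain in smaller genus.}
Attach to $\Sigma_2$, along $a$, a disc $Q$ with one zero, and call the result $\Sigma^+$. We identify $Q$ with the tip of a rigid cell of $\Sigma_1$, taking for $r$ the right end on $a$. The top and bottom ends of $Q$ are $\alpha$ and the ends $v_0,v_1,v$ on the sides $s,s',d$. The arc $a$ goes from $v_0$ to $\alpha$. Top and bottom ends of $\Sigma^+$ other than $v_0,v_1,v$ will be called \emph{true}.

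Let $\cE^+$ consist of the following arcs in $\Sigma^+$:
\begin{itemize}
\item[(I)] the arcs of $\cF$ in $\Sigma_2$;
\item[(II)] the arcs in $\Sigma_2$, other than $a$, that cut off a disc containing $Q$;
\item[(III)] the arcs from a true bottom end to $v$ that cut off a disc.
\end{itemize}
Types I and II are exactly the arcs of $\cE$ in $\Sigma_2$. Both $Z_\cE(\Sigma_2)$ and $Z_{\cE^+}(\Sigma^+)$ are deep, by Lemma~\ref{centre} and induction on $h$. The outer pieces are covered by Lemmas~\ref{disc} and~\ref{rigid}(a).

Under (C2), $Z_\cE\cap U_a$ corresponds to $Z_\cG(\Sigma_1)\times Z_\cE(\Sigma_2)$. This proves the first part of the Claim. In degree $m-2$ the group is generated by products of a class on $\Sigma_1$ with a relative cycle $e$ of dimension $m_2-1$ on $\Sigma_2$.

Fix $e$, and regard it as a cycle in $U_a\subset X(\Sigma^+,0)$. Since $\Sigma^+$ has $m_2+1$ zeroes, there is a chain $E$ with
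$$\partial E=e+E',\qquad E'\cap Z_{\cE^+}=\emptyset.$$

Choose $\varepsilon>0$ such that each point of $E'\cap Z$ has a strip in $\cE^+$ of width at least $\varepsilon$. Using a cutoff function of the width, greatly widen all strips of type I of width at least $\varepsilon$. This deformation preserves the types of the vertical foliations. Afterwards each point of $E'\cap Z$ has a strip of type II or III, or a \emph{wide} strip of type I. Here wide means that the strip has leaves at levels outside the range of levels of the zeroes in the central piece cut out by the strips of type I.

Finally choose $\delta>0$ such that each point of $E\setminus Z$ has an ascending path with $p<-\delta$. By Lemma~\ref{rigid}(b), it suffices to treat the product of $e$ with a disc transversal to a rigid cell $\sigma$ with $p(d)<\delta$.

\step{3. Gluing.}
For $\psi\in E$, normalize $u$ to vanish on the boundary of the half-plane between $v$ and $v_0$. Glue the horizontal strips of $\sigma$, with widths $1$, putting $\psi$ in place of the tip and the other zeroes at levels $x\in\R^{m_1-1}$. This gives $\Phi(x,\psi)\in X$. Putting instead a simple zero $z$ at level $t_0$ in the tip gives a differential $\psi_1(x,t_0)$ on $\Sigma_1$. For a small ball $\Delta_0$ about the origin, $\Phi(\Delta_0\times e)$ represents our product.

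Suppose that $\Phi(x,\psi)\in Z$. An ascending path of $\psi$ gives one of $\Phi(x,\psi)$, with $p$ increased by at most $p(d)<\delta$. Hence $\psi\in Z(\Sigma^+)$, and all regular vertical leaves of $\psi$ separate $\Sigma^+$.

Normalize the potential of $\Phi(x,\psi)$ to vanish at the true ends. Let $G_s(t)\le0$, $G_{s'}(t)\ge0$ and $G_d(t)$ be its values at level $t$ on the three sides. Since it is constant along leaves of $\psi$, a negative value occurs only on leaves from $v_0$ to $v$, and a positive value only on leaves from $v_1$ to $v$. Therefore
$$G_s=\min(G_d,0),\qquad G_{s'}=\max(G_d,0).$$
Let $I$ be the closed interval of levels between $\{G_d<0\}$ and $\{G_d>0\}$. It meets the range of levels of the zeroes of $\psi$, since outside that range the leaves lie in half-planes. The same potential shows that
\begin{equation}\label{one}
\psi_1(x,t_0)\in Z(\Sigma_1)\quad\text{for every }t_0\in I.
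\end{equation}
By Lemma~\ref{rigid}(c), all strips of these differentials lie in $\cG(\Sigma_1)$. Moreover, a leaf at a level interior to $I$ that leaves $\Sigma^+$ never returns to it. Otherwise one of the differentials \eqref{one} would have a closed leaf.

\step{4. The boundary of the glued chain.}
Let $\Delta\supset\Delta_0$ be a large ball. We show that a point $\Phi(x,\psi)\in Z$ has a strip in $\cE\cup\cM$ in each of the three cases below. Then $\Phi(\Delta\times E)$ is a null-homology of $\Phi(\Delta_0\times e)$, and the Claim follows. All leaves are taken at generic levels.

\emph{Case $x\in\partial\Delta$.} Take $t_0\in I$ in the range of the zeroes of $\psi$. Then $\psi_1(x,t_0)$ has a strip with a leaf outside this range. The corresponding leaf of $\Phi(x,\psi)$ meets $\Sigma^+$ only in half-planes. It separates $T$ from a nonzero proper part of $B_1$, so it lies in $\cF$.

\emph{Case $\psi\in e$, $x\ne0$.} Here $0\in I$. Follow a leaf of the strip $a$ downward. It is a leaf of $\psi_1(x,0)$. If it belongs to a strip there, it gives an arc of $\cF$. Otherwise $a$ is a strip of $\Phi(x,\psi)$, and the strip in $\Sigma_1$ provided by Lemma~\ref{rigid}(c) lies in $\cF$.

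\emph{Case $\psi\in E'$.} Take a leaf $\lambda$, at level $t$, in a strip provided by Step~2. For a wide strip take $t$ outside the central range. If both ends of $\lambda$ are true, it is a leaf of $\Phi(x,\psi)$ and lies in $\cE$.

Suppose that $\lambda$ has type I or II and starts at $v_0$. Then $G_s(t)=0$, so $t>t_0$ for some $t_0\in I$. Follow $\lambda$ downward. If it returns to $\Sigma^+$, it does so through $d$, and it leaves again through $s'$ because $G_d(t)>0$. This passage lies in the half-plane between $v_1$ and $v$. For type II the reason is that it lies in a disc. For type I the reason is that the far side is on the right, so that $t$ exceeds the central range.

Thus the continuation is a leaf $\lambda_1$ of $\psi_1(x,t_0)$ passing to the right of $z$. If $\lambda_1$ lies in a half-plane, we get an arc of $\cE$. Otherwise $\lambda_1\in\cG(\Sigma_1)$. For type II the far side then has the homology of the left side of $\lambda_1$, and the arc lies in $\cF$. For type I the far side is the union of the right sides of $\lambda$ and $\lambda_1$. It contains $r_2$, and the arc lies in $\cM$.

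Suppose that $\lambda$ has type III. Then $G_d(t)=0$, so $\lambda$ continues upward to an end without returning. In $\psi_1(x,t)$, the two upward separatrices of $z$ cut $\Sigma_1$ into two parts, one containing $s$ and the other $s'$. Each part contains a zero at a level other than $t$, namely the zero across that horizontal strip. So each contains a vertical strip, and has positive genus by Lemma~\ref{rigid}(c). The far side of the continued leaf has the homology of one of these parts, so the arc lies in $\cF$.

This proves the Claim, and hence that $Z$ is deep.

\step{5. The fundamental group.}
On $S$, separating arcs cut out at most $g$ pieces. So $Z(S)$ has codimension at least $g$, which settles the case $g\ge3$.

For $g=2$, the fundamental group of the complement is normally generated by the meridians of the cells of codimension $2$. These correspond to pairs of rigid cells on two tori $\Sigma_1,\Sigma_2$. Let $e$ be a segment transversal to the cell on $\Sigma_2$. The set $Z(\Sigma^+)$ is deep and $m(\Sigma^+)=3$, so its complement is connected. We can therefore take for $E$ a disc, with $E'$ a path outside $Z(\Sigma^+)$.

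The faces used in Lemma~\ref{rigid}(b) express our meridian as a product of conjugates of meridians, or their inverses, with $p(d)<\delta$. For those, the sphere $\Phi(\partial(\Delta\times E))$ meets $Z$ only at the center of $\Delta_0\times e$, by Steps 3 and 4, because $\cF$ is empty. Hence every meridian is contractible in $X\setminus Z$. \qed

\end{document}
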